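\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inndiag}{\operatorname{Inndiag}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\hL}{\widehat L}
\newcommand{\oG}{\overline G}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Recognition of quasisimple groups]{Recognition by order and conjugacy class sizes for quasisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, let $\cs(G)$ be the set of sizes of its conjugacy classes. We call a finite group $L$ recognizable if $|G|=|L|$ and $\cs(G)=\cs(L)$ imply $G\simeq L$. All finite simple groups are recognizable, and Vasil'ev asked whether there is a quasisimple group that is not. We show that such a group exists and that there are only finitely many of them.
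\end{abstract}

\maketitle

\section{Introduction}

The sizes of conjugacy classes are among the most accessible invariants of a finite group. They say little about a general group, but the closer a group is to being simple, the more of its structure they are expected to retain.

In 1987 Thompson conjectured that a nonabelian simple group is determined among the finite groups with trivial center by the set of its class sizes \cite[Problem 12.38]{Kou}. After contributions by many authors, Gorshkov \cite{Gor} completed the proof for all simple groups other than the alternating ones. Recently Gorshkov and Vasil'ev \cite{GV} settled the alternating groups with the condition on the center replaced by equality of orders.

We use the following terminology. Given a finite group $G$, let $\cs(G)$ be the set of its class sizes and let $\co(G)$ be the set of orders of centralizers of its elements. A finite group $L$ is \emph{recognizable} if every finite group $G$ with $|G|=|L|$ and $\cs(G)=\cs(L)$ is isomorphic to $L$. These two equalities together are equivalent to $\co(G)=\co(L)$. By \cite[Corollary 1.3]{GV}, every finite simple group is recognizable.

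The next class to consider is that of quasisimple groups. They are determined by their character degrees counted with multiplicities \cite{BNOT}. For class sizes, the only quasisimple group with nontrivial center that the survey \cite{Vas} lists as recognizable is $SL_2(5)$. Vasil'ev asks there whether some quasisimple group is not recognizable \cite[Problem 3.7]{Vas} and, more generally, which groups related to simple groups are recognizable \cite[Problem 3.1]{Vas}.

The first question has an affirmative answer, even if multiplicities are taken into account. We follow the notation of the \emph{Atlas} \cite{Atlas}.

\begin{theorem}\label{t:ex}
Let $L$ be the perfect central extension of $L_3(4)$ with center $C_4\times C_2$, and let $G=C_2\times 4_1.L_3(4)$. Then $L$ and $G$ have the same number of conjugacy classes of each size. In particular, $L$ is not recognizable.
\end{theorem}

The main goal of this article is to show that this behavior is exceptional.

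\begin{theorem}\label{t:main}
All but finitely many finite quasisimple groups are recognizable.
\end{theorem}

\begin{rem}
Theorem \ref{t:ex} shows that the analog of the theorem of \cite{BNOT} for class sizes is false, and that the multiset of class sizes does not determine whether a group is perfect.
\end{rem}

\begin{rem}
The proof of Theorem \ref{t:main} is asymptotic. We give neither an explicit bound on the orders of the exceptions nor their complete list.
\end{rem}

Modulo \cite{GV} and the classification of finite simple groups, Theorem \ref{t:main} is the union of the following two statements.

\begin{theorem}\label{t:lie}
Every sufficiently large quasisimple group of Lie type with nontrivial center is recognizable.
\end{theorem}

\begin{theorem}\label{t:alt}
The double cover $2.A_n$ is recognizable for all sufficiently large $n$.
\end{theorem}

The proof of Theorem \ref{t:lie} rests on an idea from the work of Grechkoseeva, Staroletov and Vasil'ev \cite{GSV} on recognition by element orders. They choose two primitive prime divisors with disjoint neighborhoods in the prime graph, follow them into the unknown composition factor, and compare cyclotomic divisors in both directions. In our setting the prime graph of $G$ is not given. However, disjointness of neighborhoods means that no proper centralizer has order divisible by both primes, and this can be read from $\co(G)$. We use it to control the Fitting subgroup, to show that there is a single component, and to identify that component.

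Pairs of maximal tori of this kind go back to Malle, Saxl and Weigel \cite{MSW}. Primitive prime divisors were applied to Thompson's conjecture by Ahanjideh \cite{Ah} and others. The invariants in Lemma \ref{l:ident} are those of Artin, as used in \cite{KLST}.

\section{Preliminaries}

This section contains the arithmetic facts and the information on centralizers in groups of Lie type that we need.

If $a$ is a positive integer and $\pi$ is a set of primes, then $a_\pi$ is the $\pi$-part of $a$, and $\pi(a)$ is the set of prime divisors of $a$. For integers $a$ and $i$ with $|a|>1$ and $i\geq3$, let $R_i(a)$ be the set of primes modulo which $a$ has order $i$, and let $k_i(a)$ be the $R_i(a)$-part of $|a^i-1|$. As usual, $\Phi_i$ is the $i$th cyclotomic polynomial. The next lemma is Zsigmondy's theorem \cite{Zs} together with the standard estimate behind it.

\begin{lemma}\label{l:zs}
Let $i\geq3$. Then $R_i(a)\neq\varnothing$ unless $(a,i)$ is $(2,6)$ or $(-2,3)$. If $a\geq2$, then $k_i(a)\geq\Phi_i(a)/i\geq a^{\varphi(i)}/(4i)$.
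\end{lemma}

We also use two elementary facts.

\begin{lemma}\label{l:quot}
Let $X$ be a finite group, $x\in X$ and $M\trianglelefteq X$.
\begin{enumerate}
\item If $M\leq Z(X)$, then $M(x)=\{z\in M\mid xz\in x^X\}$ is a subgroup, and the class of $xM$ in $X/M$ has size $|x^X|/|M(x)|$.
\item If $M$ is a $p$-group and $x$ is a $p'$-element, then the classes of $x$ in $X$ and of $xM$ in $X/M$ have sizes with the same $p'$-part.
\end{enumerate}
\end{lemma}

Let $\mathbf G$ be a simply connected simple algebraic group of rank $l$, with $N$ positive roots and Weyl group $W$. Let $\hL$ be the group of fixed points of a Frobenius endomorphism of $\mathbf G$ defined over the field of order $q=p^f$, and suppose that $d=|Z(\hL)|>1$. Then $\hL$ is of type $A_l^\varepsilon$ or $E_6^\varepsilon$, or $q$ is odd and $\hL$ is of type $B_l$, $C_l$, $D_l^\varepsilon$ or $E_7$. Here $\varepsilon=-$ indicates the twisted type. We have $d\leq\min\{q+1,l+1\}$, and every prime divisor of $d$ divides $q^2-1$. Put
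$$L=\hL/Z_0\quad\text{with } Z_0<Z(\hL),\qquad S=L/Z(L).$$
Apart from finitely many, the groups in Theorem \ref{t:lie} have this form. If $q$ is odd, define $\eta=\pm1$ by $q\equiv\eta\pmod4$. The groups $SL_2(q)$ are treated separately in Section \ref{s:lie}, and until then $l\geq2$.

It is convenient to let $L$ run through an infinite sequence with $|L|\to\infty$. Passing to a subsequence, we assume that $L$ stays in one family and that either $l$ is fixed or $l\to\infty$. All statements about $L$ are meant for all but finitely many terms, and $c$ stands for various constants independent of the term. Put
$$\Lambda=l\log_2q,$$
so that $\Lambda\to\infty$ and $\log_2|L|\leq4\Lambda^2$. A positive quantity is \emph{small} if it is at most $\Lambda^c$, and \emph{big} if it eventually exceeds every fixed power of $\Lambda$. We write $a\lesssim b$ if $a/b$ is small, and $a\approx b$ if $a\lesssim b\lesssim a$. For example, $d$ is small and $q^{\delta l}$ is big for each fixed $\delta>0$. Since $\varphi(e)\geq\sqrt{e/2}$, Lemma \ref{l:zs} gives
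\begin{equation}\label{e:big}
k_e(p)\text{ is big whenever } e\geq3\text{ and } fl/c\leq e\leq cfl.
\end{equation}

For classical $\hL$ and $x\in L$, let $\nu(x)$ be the codimension of a largest eigenspace of a preimage of $x$ on the natural module over the algebraic closure.

\begin{lemma}\label{l:est}
Let $x\in L\setminus Z(L)$ and let $t\neq p$ be a prime.
\begin{enumerate}
\item $|L|_p=q^N$, $|L|_{p'}\approx q^{N+l}$, and $|L|_t\leq(q+1)^l|W|_t\leq(4q+4)^l\leq q^{4l}$.
\item $|x^L|\gtrsim q^{2l}$, and $|x^L|\gtrsim q^{22}$ in type $E_6^\varepsilon$. If $l\to\infty$ and $\nu(x)\geq2$, then $|x^L|>q^{3l}$.
\item $|x^L|_p\leq c^l|x^L|_{p'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from the order formulas and from the fact that a Sylow $t$-subgroup of $\hL$ normalizes a maximal torus \cite{SS}.

(ii) Let $D$ be the dimension of the class of a preimage of $x$ in $\mathbf G$. Then $D\geq2l$, and $D\geq22$ in type $E_6$. If $l$ is fixed, then $|x^L|$ differs from $q^D$ by a bounded factor. Let $l\to\infty$ and $\nu=\nu(x)$. The description of centralizers in classical groups \cite{Wall,LS} gives $|x^L|\geq q^D/(c^\nu d^2)$, and also $D\geq\max\{4l-6,\nu l/2\}$ when $\nu\geq2$. The claim follows.

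(iii) Let $\mathbf C$ be the centralizer in $\mathbf G$ of a preimage of $x$, and let $C=\mathbf C\cap\hL$. The group $\mathbf C$ is the centralizer of a unipotent element in a connected reductive group of rank $l$, so it has at most $c^l$ components \cite{LS}. For a connected reductive group of rank at most $l$, the order formula shows that the $p'$-part of the number of rational points is at most $(q+1)^l$ times the $p$-part. Hence $|C|_{p'}\leq c^l(q+1)^l|C|_p$. It remains to use $|\hL|_{p'}\geq(q-1)^l|\hL|_p$ and Lemma \ref{l:quot}(i).
\end{proof}

The next lemma is the key to what follows. For classical groups of large rank, Table \ref{tab:1} is essentially \cite[Table 3]{GSV}.

\begin{table}[!ht]
\caption{Primes with disjoint neighborhoods}\label{tab:1}
\footnotesize
$\begin{array}{|l|c|c|c|c|}
\hline
\text{Type}&\pi_1&\pi_2&m_1&m_2\\ \hline
A_{n-1}^\varepsilon,\ n\geq4&R_n(\varepsilon q)&R_{n-1}(\varepsilon q)&\frac{q^n-\varepsilon^n}{d(q-\varepsilon)}&\frac{q^{n-1}-\varepsilon^{n-1}}{d}\\
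B_l,C_l,\ l\text{ odd}&R_{2l}(q)&R_l(q)&\frac{q^l+1}{2}&\frac{q^l-1}{2}\\
D_l^\varepsilon,\ l\text{ odd}&R_l(\varepsilon q)&R_{2l-2}(q)&\frac{q^l-\varepsilon}{d}&\frac{(q^{l-1}+1)(q+\varepsilon)}{d}\\
D_l^+,\ l\text{ even}&R_{l-1}(q)&R_{2l-2}(q)&\frac{(q^{l-1}-1)(q-1)}{4}&\frac{(q^{l-1}+1)(q+1)}{4}\\
E_7&R_7(q)&R_{14}(q)&\frac{q^7-1}{2}&\frac{q^7+1}{2}\\ \hline
A_2^\varepsilon&R_3(\varepsilon q)&\pi(q+\varepsilon)&\frac{q^2+\varepsilon q+1}{3}&|S|/m_1\\
C_2&R_4(q)&\pi(\frac{q+\eta}{2})&\frac{q^2+1}{2}&|S|/m_1\\
B_l,C_l,D_l^-,\ l\geq4\text{ even}&R_{2l}(q)&R_{2l-2}(q)&\frac{q^l+1}{2}&p(q^2-1)(q^{l-1}+1)\\
E_6^\varepsilon&R_9(\varepsilon q)&R_{12}(q)&\frac{q^6+\varepsilon q^3+1}{3}&|S|/m_1\\ \hline
\end{array}$
\end{table}

\begin{lemma}\label{l:key}
Let $\pi_i$ and $m_i$ be as in Table {\rm\ref{tab:1}}, and put $\kappa_i=|L|_{\pi_i}$.
\begin{enumerate}
\item No element of $\co(L)\setminus\{|L|\}$ is divisible both by a prime in $\pi_1$ and by a prime in $\pi_2$. Thus every class size of $L$ other than $1$ is divisible by $\kappa_1$ or by $\kappa_2$.
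\item The greatest common divisor of $\co(L)$ is $|Z(L)|$.
\item For each $t\in\pi(d)$ there is a semisimple $y\in S$ such that $C_S(y)$ is a $t'$-group and $|y|\gtrsim q^l$, except that in type $D_l^+$ with $l$ even we only claim $|y|\gtrsim q^{l-1}$.
\item The numbers $\kappa_1$ and $\kappa_2$ are big and coprime to $dp$. Neither of them divides $D!$ if $D\leq cfl$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_i\in\pi_i$. The centralizer in $S$ of an element of order $r_1$ is a maximal torus of order $m_1$. In the upper part of the table the same is true of $r_2$ and $m_2$. In the lower part, the centralizer of an element of order $r_2$ is a $\pi(m_2)$-group and $(m_1,d)=1$. These facts are standard, see \cite{MSW,VV}. In every row $(m_1,m_2)=1$, and $r_1r_2$ is coprime to $dp$.

(i) Suppose that $r_1r_2$ divides $|C_L(x)|$ with $x$ noncentral. The image of $x$ in $S$ has a power of some prime order $t$, and this power commutes with elements of orders $r_1$ and $r_2$. Then $t$ divides both $m_1$ and $m_2$, a contradiction.

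(ii) The centralizer in $L$ of a regular unipotent element has order $|Z(L)|$ times a power of $p$. The centralizer of an element of order $r_1$ is a $p'$-group.

(iii) One of the tori above has order coprime to $t$. Let $y$ be an element of maximal order in it. This order is divisible by the corresponding $r_i$, so the torus is $C_S(y)$. Each of these tori has a cyclic subgroup of bounded index, except in type $D_l^+$ with $l$ even, where it has a cyclic subgroup of order $\gtrsim q^{l-1}$.

(iv) Suppose first that $l=2$ and $f\leq2$. Then $\kappa_i\geq(q-1)/2$, while $D$ is bounded. In all other cases $\kappa_i$ is divisible by $k_e(p)$ for some $e\geq3$ with $fl/2\leq e\leq3fl$, and so it is big by \eqref{e:big}. The primes in $R_e(p)$ are congruent to $1$ modulo $e$. Hence at most $2c$ of them divide $D!$, each with exponent at most $2c$. So the $R_e(p)$-part of $D!$ is small.
\end{proof}

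The last lemma of this section will distinguish the central extensions of $S$ from one another. By a maximal torus of $\hL$ we mean the group of rational points of a maximal torus of $\mathbf G$. Recall that semisimple elements of $\hL$ have connected centralizers in $\mathbf G$. In particular, they are conjugate in $\hL$ as soon as they are conjugate in $\mathbf G$.

\begin{lemma}\label{l:reg}
There is a regular semisimple $x\in\hL$ with the following properties.
\begin{enumerate}
\item $x$ is conjugate to $xz$ for all $z\in Z(\hL)$.
\item If $T=C_{\hL}(x)$, $T'$ is a maximal torus of $\hL$, and $s|T|=s'|T'|$ for some divisors $s$ and $s'$ of $d$, then $s'\geq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (ii). Write $|T|=\prod\Phi_j(q)^{a_j}$ and $|T'|=\prod\Phi_j(q)^{a_j'}$, both products being of degree $l$, and let $q\geq3$. If $j\geq3$ were the largest index with $a_j\neq a_j'$, then a prime in $R_j(q)$ would contradict $s|T|=s'|T'|$. Therefore
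$$\frac{s'}{s}=\left(\frac{q+1}{q-1}\right)^{a_1'-a_1}.$$
If $a_1'\neq a_1$, then the coprime numbers $(q\pm1)/(2,q-1)$ both divide $d$. So (ii) holds automatically if $q\geq7$, or $q=5$ and $d$ divides $4$, or $q=3$ and $a_1=0$.

Let $\hL=SL_n^\varepsilon(q)$, $n=dm$ and $Q=\varepsilon q$. Take a set $\Delta$ of $m$ nonzero elements of $\overline{\mathbb F}_p$ that is stable under $\delta\mapsto\delta^Q$ and has product $(-1)^{m(d-1)}$. There is $x\in\hL$ whose eigenvalues are all the $d$th roots of the elements of $\Delta$. This element is regular and satisfies (i). If $m\leq8$, then $q$ is large, and we choose $\Delta$ among the $(Q-1)$th roots of unity. If $m\geq9$, we let $\Delta$ consist of two orbits, of lengths $4$ and $m-4$. Any required product can be achieved, because the norm map is surjective and its kernel contains the elements whose order lies in $R_{m-4}(Q)$. Then $T$ corresponds to a partition of $n$ with all parts at least $4$. Cancel the common parts of the partitions of $T$ and $T'$. If some parts remain and $k$ is the largest of them, then $k\geq4$, and a prime in $R_k(Q)$ contradicts $s|T|=s'|T'|$. So $s=s'$, whatever $q$ is.

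Let $\hL$ be symplectic or a spin group. Denote by $x_0$ an element of $Sp_{2k}(q)$ or $\Omega_{2k}^\pm(q)$ such that $x_0^2$ has $2k$ distinct eigenvalues. If $l$ is fixed, such elements exist since $q\to\infty$. If $l\to\infty$, then $k\to\infty$ in the formulas below. In this case we take the square of a generator of a cyclic torus of order $q^k+1$ or, in plus type, the square of the product of generators of the two factors of a torus of order $(q^2+1)(q^{k-2}+1)$. Let $I$ be the identity map of a nondegenerate plane, of type $\eta$ in the orthogonal case. Let $J$ be an isometry of determinant $1$ of such a plane with $J^2=-I$. Note that $-I\in\Omega_2^\eta(q)$. Define the action of $x$ on the natural module as follows:
$$\begin{array}{ll}
x_0\oplus(-x_0)\ [\oplus J]&\text{in type }C_l,\\
x_0\oplus(-I)\oplus1&\text{in type }B_l,\\
x_0\oplus(-I)\oplus I&\text{in type }D_l^\varepsilon\text{ with }d=2,\\
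x_0\oplus(-x_0)\oplus(-I)\oplus I\ [\oplus J]&\text{in type }D_l^\varepsilon\text{ with }d=4.
\end{array}$$
The summand in brackets is present exactly when $l$ is odd. In the last line we choose the type of the space of $x_0$ so that the spinor norm of the sum is trivial. This is possible since $-1$ has different spinor norms on the two types of spaces.

In each case $x$ is regular, and $a_1=0$ if $q=3$. An orthogonal transformation with eigenvalues $1$ and $-1$ has conjugate preimages in the spin group, as one sees by conjugating with the product of two corresponding eigenvectors in the Clifford algebra. In the first and the last lines the given transformation is conjugate to its negative in the symplectic or special orthogonal group. This proves (i).

In the exceptional types $q\to\infty$. In type $E_6^\varepsilon$, consider the central product of three copies of $SL_3^\varepsilon(q)$. The center of $\hL$ is generated by $(1,\zeta,\zeta^2)$, where $\zeta$ has order $3$. Take $x=(b,a,a)$, where $a$ has eigenvalues $1,\zeta,\zeta^2$. In type $E_7$, consider the central product of $SL_3(q)$ and $SL_6(q)$. The center of $\hL$ is generated by $(1,-1)$. Take $x=(b,a)$, where $a$ is regular semisimple and conjugate to $-a$. In both cases, every root outside the subsystem is nontrivial on a maximal torus of the first factor. So $x$ is regular for a suitable $b$.
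\end{proof}

\section{The structure of groups with the centralizer orders of $L$}\label{s:str}

In this section $L$ is as above and $G$ is a finite group with $\co(G)=\co(L)$. Lemmas \ref{l:est} and \ref{l:key}(i) concern only class sizes and centralizer orders, so their numerical conclusions apply to $G$. By Lemma \ref{l:key}(ii), the order of $Z(G)$ divides $|Z(L)|$. In particular, it is coprime to $p\kappa_1\kappa_2$.

\begin{lemma}\label{l:Ot}
If $t\neq p$, then $O_t(G)\leq Z(G)$.
\end{lemma}

\begin{proof}
Assume the opposite. Put $M=O_t(G)$, $M_0=M\cap Z(G)$ and $|M:M_0|=t^w$. Then $M\setminus M_0$ is a union of noncentral classes, each of size less than $|L|_t$. If $l$ is fixed, this contradicts Lemma \ref{l:est}(i),(ii).

Let $l\to\infty$. We have $|W|_t\leq t^{l/(t-1)}\leq2^l$, except that $|W|_2\leq4^l$ in types $B$, $C$, $D$. Comparing $2(q+1)$ or $4(q+1)$ with $q^2$, we again obtain a contradiction unless either $q=2$, or $q=3$, $t=2$ and the type is $B$, $C$ or $D$. If $q=2$, then $L=SU_n(2)$ with $3\mid n$. A prime $t\geq5$ divides $2^a-(-1)^a$ only if $a\geq4$, so $|L|_t\leq(17\cdot5)^{n/4}<3.1^n$. Thus $t=3$ when $q=2$.

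In the remaining cases $|L|_t<q^{3l}$. So $|M_0|(t^w-1)$ is a sum of class sizes of elements $x\in L$ with $\nu(x)=1$. In type $D$ there are no such elements. In $SU_n(2)$ with $3\mid n$ they are scalar multiples of transvections, with class size $(2^n-(-1)^n)(2^{n-1}+(-1)^n)/3$. This number is divisible by $9$, whereas $|M_0|\leq3$. In $Sp_{2l}(3)$ they are transvections up to sign, with class size $(3^{2l}-1)/2$. This number is divisible by $4$, whereas $|M_0|\leq2$. In $Spin_{2l+1}(3)$ they act as negatives of reflections, and their class sizes are divisible by $3^l$. Then $3^l$ divides $2^w-1$, so $w\geq2\cdot3^{l-1}$, contrary to $2^w\leq16^l$.
\end{proof}

Put $P=O_p(G)$ and $\oG=G/P$. By Lemmas \ref{l:quot}(ii) and \ref{l:key}(i),
\begin{equation}\label{e:div}
|\bar x^{\oG}|\text{ is divisible by $\kappa_1$ or $\kappa_2$ for each $p'$-element }x\in G\setminus Z(G).
\end{equation}
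In particular, $Z(\oG)$ is the image of $Z(G)$, and $\oG$ is not abelian.

\begin{lemma}\label{l:fit}
$F(\oG)=Z(\oG)$.
\end{lemma}

\begin{proof}
Otherwise there are a prime $t\neq p$ and a normal $t$-subgroup $\overline M$ of $\oG$ that is minimal subject to being noncentral. Put $\overline M_0=\overline M\cap Z(\oG)$. Then $\overline M/\overline M_0$ is an abelian chief factor. Let $M$ be a Sylow $t$-subgroup of the preimage of $\overline M$.

If $M$ centralizes $P$, then $M\leq O_t(G)$, contrary to Lemma \ref{l:Ot}. So $M$ acts nontrivially on some chief factor $V$ of $G$ lying in $P$. Let $|V|=p^D$. Then $C_V(M)=1$, and $\overline M/\overline M_0$ acts faithfully on $V$. The Brauer character of $M$ on $V$ has sum $0$, so it has nonpositive real part at some $x\in M$. For this $x$ we have $|C_V(x)|\leq p^{D/2}$. By Lemma \ref{l:est},
$$p^{D/2}\leq|P:C_P(x)|\leq|x^G|_p\leq c^l|x^G|_{p'}\leq c^l|M|\leq c^lq^{4l}.$$
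Hence $D\leq cfl$ for a suitable $c$.

The group $\oG$ permutes the at most $D$ linear characters of $\overline M/\overline M_0$ that occur in $V\otimes\overline{\mathbb F}_p$. The kernel of this action centralizes $\overline M/\overline M_0$. Therefore $|\bar x^{\oG}|$ divides $|\overline M_0|\cdot D!$. This contradicts \eqref{e:div} and Lemma \ref{l:key}(iv).
\end{proof}

\begin{lemma}\label{l:comp}
The group $\oG$ has exactly one component $K$. The order of $S_1=K/Z(K)$ is divisible by a prime in $\pi_1$ and by a prime in $\pi_2$.
\end{lemma}

\begin{proof}
Components exist by Lemma \ref{l:fit}. Let $K$ be any of them, $S_1=K/Z(K)$, and let $m$ be the number of conjugates of $K$. Taking a prime $t\neq p$ that divides $|S_1|$, we get $2^m\leq|L|_t\leq q^{4l}$, so $m$ is small. Also $|\Out S_1|\leq c(\log|S_1|)^2$ is small.

The class size in $\oG$ of a noncentral element of $K$ divides $m|\Aut S_1|$. By \eqref{e:div} and since $\kappa_1$, $\kappa_2$ are big, $|S_1|$ is divisible by a prime $r\in\pi_i$ for some $i$. A nontrivial $r$-element of $G$ has centralizer of order coprime to $\kappa_{3-i}$. So the class size of an element of order $r$ in $K$ is divisible by $\kappa_{3-i}$, and $|S_1|$ is divisible by a prime in $\pi_{3-i}$ as well.

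If there were a second component, then its elements of order $r$ would centralize $K$. This contradicts Lemmas \ref{l:quot}(ii) and \ref{l:key}(i).
\end{proof}

Thus $\oG/Z(\oG)$ is almost simple with socle $S_1$. Let $A$ be its image in $\Out S_1$. Then
\begin{equation}\label{e:ord}
|L|=|P|\,|Z(G)|\,|S_1|\,|A|,\quad\text{where $|Z(G)|\,|A|$ is small.}
\end{equation}
In particular, $|S_1|\gtrsim q^{N+l}\geq2^\Lambda$.

Suppose that $S_1$ is of Lie type. Let $l_1$ and $N_1$ be the rank and the number of positive roots of the corresponding algebraic group, and define $u$ by the condition that a maximal unipotent subgroup has order $u^{N_1}$. If the characteristic is $p$, put $a_1=N_1\log_pu$ and $\tau_1=l_1\log_pu$, and let $\omega_1>\psi_1$ be the two largest indices $j$ for which $\Phi_j(p)$ occurs in the order formula of $S_1$, viewed as a polynomial in $p$. Define $a=fN$, $\tau=fl$, $\omega$ and $\psi$ in the same way for $S$. We always have $\tau_1\leq\omega_1$, and $\tau\leq\omega\leq3\tau$.

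\begin{lemma}\label{l:char}
The group $S_1$ is of Lie type in characteristic $p$, and $P=1$.
\end{lemma}

\begin{proof}
Since $|S_1|\to\infty$, the group $S_1$ is alternating or of Lie type. Let $S_1=A_m$ and $t\in\{3,5\}\setminus\{p\}$. Then $t^{\lfloor m/t\rfloor}\leq q^{4l}$, so $m$ is small. A $t$-element of $K$ mapping to a $t$-cycle has class size at most $m^5$, contrary to \eqref{e:div}.

Let $S_1$ have characteristic $v\neq p$, and assume that $P\neq1$. If $K$ centralized all chief factors of $G$ in $P$, then $P$ would be centralized by elements whose orders lie in $\pi_1$ and in $\pi_2$. This is impossible by Lemma \ref{l:key}(i). So $S_1$ has a nontrivial projective representation in characteristic $p$ of degree at most $fN$, which is small. By \cite{LaS}, this degree is at least $(u^{l_1}-1)/2$ for all but finitely many $S_1$. Hence $\log|S_1|\leq4l_1^2\log u\leq c(\log\Lambda)^2$, contrary to $|S_1|\gtrsim2^\Lambda$. Therefore $P=1$, and
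$$q^{2N+l}\lesssim|S_1|<|S_1|_v^3\leq(4q+4)^{3l}.$$
This is impossible, since $2N+l\geq l^2+2l>3l$.

So the characteristic is $p$. Comparing the $p$-parts and the $p'$-parts in \eqref{e:ord}, we obtain $p^{a_1}|P|\approx p^a$ and $p^{a_1+\tau_1}\approx p^{a+\tau}$. It follows that
\begin{equation}\label{e:tau}
p^{\tau_1}\approx q^l|P|.
\end{equation}
Since $|S_1|$ divides $|L|$, Lemma \ref{l:zs} gives $\tau_1\leq\omega_1\leq\omega$. If $P\neq1$, then $P$ contains a noncentral class, so $|P|\gtrsim q^{2l}$ and $p^\omega\gtrsim q^{3l}$. But $\omega\leq8fl/3$ except in types $A_2^-$ and $E_6^-$. In type $A_2^-$ we have $|P|\leq q^3$, contrary to $|P|\gtrsim q^4$. In type $E_6^-$ we have $|P|\gtrsim q^{22}$ and $\omega=18f$, contrary to \eqref{e:tau}.
\end{proof}

\begin{table}[!ht]
\caption{The invariants $\lambda=2a/\omega$, $\rho=\omega/(\omega-\psi)$ and $\mu=\tau/\omega$}\label{tab:2}
\footnotesize
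$\begin{array}{|l|c|c|c||l|c|c|c|}
\hline
\text{Type}&\lambda&\rho&\mu&\text{Type}&\lambda&\rho&\mu\\ \hline
A_{n-1}^+&n-1&\lambda+1&\frac{n-1}{n}&G_2,{}^3D_4&2&2&1/3\\
A_{n-1}^-,\ n\text{ odd}&\frac{n-1}{2}&\lambda+\frac12&\frac{n-1}{2n}&F_4,E_6^-&4&3&1/3\\
A_{n-1}^-,\ n\geq6\text{ even}&\frac n2&\lambda-\frac12&\frac12&E_6^+&6&4&1/2\\
B_n,C_n&n&\lambda&\frac12&E_7&7&9/2&7/18\\
D_n^+,\ n\geq4&n&\lambda-1&\frac{n}{2n-2}&E_8&8&5&4/15\\
D_n^-,\ n\geq3&n-1&\lambda+1&\frac12&{}^2B_2,{}^2G_2,{}^2F_4&1,1,2&&\leq1/4\\ \hline
\end{array}$
\end{table}

\begin{lemma}\label{l:ident}
Either $S_1\simeq S$, or $\{S,S_1\}=\{O_{2l+1}(q),S_{2l}(q)\}$. In both cases $|S_1|=|S|$.
\end{lemma}

\begin{proof}
Now $|S_1|$ divides $|L|$, and $|L|$ divides a small multiple of $|S_1|$. By \eqref{e:big}, if $j\geq3$ and $\omega/3\leq j\leq\omega$, then $\Phi_j(p)$ occurs in both order formulas or in neither. As $\psi\geq\omega/3$ and $\psi,\psi_1\geq2$, this yields $\omega_1=\omega$ and $\psi_1=\psi$.

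Furthermore, $p^{a_1}\approx p^a$ and $p^{\tau_1}\approx p^\tau$, while $p^\omega\geq2^\Lambda$. So $(a-a_1)/\omega$ and $(\tau-\tau_1)/\omega$ tend to $0$. The invariants $\lambda$, $\rho$, $\mu$ of Table \ref{tab:2} are read from the order formulas, and $\lambda$ is always an integer. Hence $S$ and $S_1$ have the same $\lambda$ and the same $\rho$, and their values of $\mu$ are arbitrarily close.

By the table, $S$ and $S_1$ have the same type, or their types are $B_l$ and $C_l$, or $S={}^2E_6(q)$ and $S_1=F_4(q^{3/2})$. In the last case $\Phi_{10f}(p)$ occurs for $S$ but not for $S_1$, which is impossible. In the other cases $\omega_1=\omega$ implies that the fields are the same.
\end{proof}

\section{Proof of Theorem \ref{t:lie}}\label{s:lie}

We begin with $L=SL_2(q)$, where $q$ is odd and large. Let $\co(G)=\co(L)$. The class sizes of $G$ other than $1$ are $(q^2-1)/2$ and $q(q\pm1)$. They exceed the order of every Sylow subgroup, so $F(G)=Z(G)$ and $G$ is not solvable. None of them divides another, so no centralizer of a noncentral element is properly contained in another such centralizer. By Rebmann's theorem \cite{Reb}, in a nonsolvable group with this property either $G/Z(G)$ is $PSL_2(9)$ or $PGL_2(9)$, or $G'\simeq SL_2(u)$ and $G/Z(G)$ is $PSL_2(u)$ or $PGL_2(u)$. The first case is excluded for large $q$. In the second case the largest class size is $u(u+1)$. Thus $u=q$ and $G=G'\simeq L$.

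Suppose that the theorem fails for infinitely many groups with $l\geq2$, and take a sequence of counterexamples. The results of Section \ref{s:str} show that $X=G/Z(G)$ is almost simple with socle $S_1$ and that $|Z(G)|\,|A|=|Z(L)|$, where $A=X/S_1$. Note that $S_1$ has the same parameters $l$, $q$, $d$ as $S$, so Lemma \ref{l:key} applies to it.

\begin{lemma}\label{l:A}
$A=1$.
\end{lemma}

\begin{proof}
For $g\in G$, the order of $C_G(g)$ is a multiple of $|Z(L)|$ and a divisor of $|Z(G)|\,|C_X(gZ(G))|$. So $|A|$ divides the order of every centralizer in $X$. The centralizer in $\Inndiag S_1$ of a regular unipotent element of $S_1$ is a $p$-group, and $p$ does not divide $|A|$. It follows that $X\cap\Inndiag S_1=S_1$.

Assume that $\alpha\in A$ has prime order $t$. Then $t$ divides $d$. If $y\in S_1$ and $C_{S_1}(y)$ is a $t'$-group, then a Sylow $t$-subgroup of $C_X(y)$ maps isomorphically onto a Sylow $t$-subgroup of $A$. So $y$ is centralized by an element $\beta$ of order $t$ whose image is conjugate to $\alpha$. This $\beta$ is a field, graph-field or graph automorphism, and its kind depends only on $\alpha$. We use the description of such automorphisms and their centralizers in \cite[Sections 2.5, 4.5 and 4.9]{GLS}.

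Let $\beta$ be a field or graph-field automorphism, and choose $y$ by Lemma \ref{l:key}(iii). Then $y$ lies in a group of rank $l$ over the field of order $q^{1/t}$, so $|y|\leq(q^{1/2}+1)^l$. This is at most $q^{0.8l}$, and at most $q^{0.7l}$ for odd $q$. Both bounds contradict the choice of $y$ in the respective cases.

Let $\beta$ be a graph automorphism. Since $t$ divides $d$, we have $t=2$, $q$ is odd, and the type is $A_l^\varepsilon$ with $l$ odd or $D_l^\varepsilon$. In the first case choose $y$ as before. It lies in a projective symplectic or orthogonal group of rank $(l+1)/2$, so $|y|\leq2(q+1)^{(l+1)/2}\leq2q^{0.9l}$, a contradiction.

In type $D_l^\varepsilon$, after applying triality if $l=4$, we may assume that $\beta$ is induced by a similarity outside the identity component of the group of similarities. Such a similarity does not centralize a semisimple element without eigenvalues $\pm1$. So it suffices to find an element of odd order in $\Omega_{2l}^\varepsilon(q)$ that has no eigenvalue $1$ and whose image has centralizer of odd order in $S_1$. If $l$ is even and $\varepsilon=+$, take a regular element of odd order in a torus whose order in $S_1$ is $(q^2+1)(q^{l-2}+1)/4$. Otherwise, if $m_1$ is odd, take a generator of the torus of order $m_1$. In the remaining case $l$ is odd and $8$ divides $q-\varepsilon$. Then $m_2$ is odd and $(q+\varepsilon)/2>1$, and we take a generator of the torus of order $m_2$.
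\end{proof}

Now $G=KZ(G)$, so $\cs(K)=\cs(L)$. Also $|Z(K)|\leq|Z(G)|=|Z(L)|$.

\begin{lemma}\label{l:iso}
$K\simeq L$.
\end{lemma}

\begin{proof}
In type $C_l$, the transvections give the class size $(q^{2l}-1)/2$. In type $B_l$ with $l\geq3$, a noncentral element whose class size is coprime to $p$ is a long root element modulo the center. Its class size is $(q^{2l}-1)(q^{2l-2}-1)/(q^2-1)$. Hence $S_1\simeq S$, and $K=\hL/Z_1$ with $|Z_1|\geq|Z_0|$.

Take $x$ and $T$ from Lemma \ref{l:reg}. By Lemma \ref{l:quot}(i), the image of $x$ in $K$ has class size $|\hL|/(|Z_1|\,|T|)$. This is also the class size of the image in $L$ of some $x'\in\hL$. As it is divisible by $|L|_p$, the element $x'$ is regular semisimple. Thus $|Z_1|\,|T|=s'|T'|$, where $T'=C_{\hL}(x')$ is a maximal torus and $s'$ divides $|Z_0|$. Lemma \ref{l:reg}(ii) yields $|Z_1|=|Z_0|$.

If $Z(\hL)$ is cyclic or $Z_0=1$, we are done. Otherwise the type is $D_l^+$ with $l$ even, and $|Z_0|=2$. The two half-spin groups are isomorphic, and for $l=4$ they are isomorphic to $\Omega_8^+(q)$. It remains to show that for $l\geq6$ the group $\Omega_{2l}^+(q)$ has a class size that a half-spin group does not have.

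Let $x\in\hL$ act as $-1$ on a plane of type $\eta$ and trivially on its orthogonal complement, and put $C=C_{\hL}(x)$. Then $C$ is of type $D_{l-1}^\eta T_1$, and the image of $x$ in $\Omega_{2l}^+(q)$ has class size $|\hL|/(2|C|)$. Suppose that the image of $x'\in\hL$ in a half-spin group has the same class size. Then $x'$ centralizes an element of order $r\in R_{l-1}(\eta q)$, so it lies in a torus of order $(q^{l-1}-\eta)(q-\eta)$. Moreover, $|C_{\hL}(x')|_p=q^{(l-1)(l-2)}>q^{l(l-1)/2}$. So this centralizer is not contained in a subgroup of type $GL_l$, and $x'$ acts as $\pm1$ on the summand of dimension $2l-2$. It follows that $|C_{\hL}(x')|=|C|$ and that the image of $x'$ in $\Omega_{2l}^+(q)$ is not conjugate to its negative. By Lemma \ref{l:quot}(i), the class size in the half-spin group is $|\hL|/|C|$, a contradiction.
\end{proof}

Since $|G|=|L|$, we conclude that $G=K\simeq L$. This completes the proof of Theorem~\ref{t:lie}.

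\section{Proof of Theorems \ref{t:alt} and \ref{t:main}}

Let $L=2.A_n$ with $n$ large, and let $\co(G)=\co(L)$. Let $\Omega$ be the set of primes in $(n/2,n]$, and put $r=\max\Omega$, $k=n-r$ and $B=2n^k$. We have $k\leq n^{0.6}$ by \cite{BHP}, and $|\Omega|\sim n/(2\log n)$.

If $g\in A_n$, then the centralizer of a preimage of $g$ in $L$ has order $|C_{A_n}(g)|$ or $2|C_{A_n}(g)|$. This order is divisible by $s\in\Omega$ if and only if $g$ has an $s$-cycle or at least $s$ fixed points. So every $b\in\co(G)$ divisible by $r$ is of one of two kinds:
\begin{enumerate}
\item[(a)] $b$ divides $2r\cdot k!$;
\item[(b)] $n!/b\leq B$, and $b$ is divisible by all primes in $\Omega$.
\end{enumerate}

\begin{lemma}\label{l:small}
If $w\in G$ has order $r$, then $|C_G(w)|$ divides $2r\cdot k!$.
\end{lemma}

\begin{proof}
Let $s_1<\dots<s_a$ be the primes in $\Omega$ that divide $|F(G)|$, and let $P_i$ be the Sylow $s_i$-subgroup of $G$. It is normal and has order $s_i$. For $i\leq a-2$ there is an even permutation with exactly $s_i$ fixed points. Hence some element of $G$ centralizes $P_1\cdots P_i$ but not $P_{i+1}$. The subgroups $C_G(P_1\cdots P_i)$ contain $F(G)$, so
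$$|G:F(G)|\geq\max\{2^{a-2},2^{|\Omega|-a}\}\geq2^{|\Omega|/2-1}.$$
By \cite{GR}, the number of classes of any finite group $G$ is at most $|G|\,|G:F(G)|^{-1/2}$. So in our case it is at most $2^{1-|\Omega|/4}|G|$.

Assume that $|C_G(w)|$ is of kind (b), and write $C_G(w)=\langle w\rangle\times H$. For $h\in H$ we have $C_G(wh)=\langle w\rangle\times C_H(h)$. Let $H_0$ be the set of $h$ for which the order of this group is of kind (b). Then $|h^H|\leq B$ for $h\in H_0$, while $|h^H|\geq n!/(2rB\,k!)>B^2$ for $h\notin H_0$. So $H_0$ is a normal subgroup of $H$.

If $y\in H$ has order $s\in\Omega\setminus\{r\}$, then $C_H(y)\leq H_0$. The Frattini argument gives $|H:H_0|<s$. Thus $|G:H_0|\leq n^2B$, and all elements of $H_0$ have class size at most $B$ in $G$. Hence $G$ has at least $|G|/(nB)^2$ classes. This contradicts the upper bound above.
\end{proof}

\begin{lemma}\label{l:Am}
$G$ has a normal quasisimple subgroup $K$ with $K/Z(K)\simeq A_m$, where $r\leq m\leq n$.
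\end{lemma}

\begin{proof}
Let $U/V$ be a chief factor of $G$ of order divisible by $r$, and let $w\in U$ have order $r$. Fix $j$ such that $\sum_{i<j}(1/i-1/j)>3$. Let $t\neq r$ be a prime in $(n/j,n]$. By Lemma \ref{l:small}, it does not divide $|C_G(w)|$.

If $t$ divides $|V|$, then $w$ normalizes a Sylow $t$-subgroup of $V$ and acts on it without nontrivial fixed points. So $r$ divides $t^i-1$ for some $i<j$, which holds for at most $j^2$ primes $t$. If $t$ divides $|G:U|$, then it divides $|N_G(\langle w\rangle)|$ by the Frattini argument, and hence it divides $r-1$. Therefore $|U/V|_t=t^{\lfloor n/t\rfloor}$ for all but boundedly many of the primes $t$. By the prime number theorem, $|U/V|>e^{3n}$.

Since $|G|_r=r$, the group $U/V$ is simple. If it were of Lie type in characteristic $v$, its order would be less than $(n!)_v^3\leq8^n$. So $U/V\simeq A_m$ with $r\leq m\leq n$, and $|V|\leq B$.

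Let $Y$ be a chief factor of $G$ in $V$. We claim that $A_m$ is not a section of $\Aut Y$. If $Y$ is nonabelian, this follows from $|Y|\leq B$ and the solvability of outer automorphism groups of simple groups. If $Y$ is abelian, take $t\in\{3,5\}$ not dividing $|Y|$. Then $|\Aut Y|_t\leq|Y|^2<|A_m|_t$.

Hence the subgroup $C$ of $U$ that centralizes all these chief factors satisfies $CV=U$, and $C\cap V$ lies in the hypercenter of $C$. The last term $K$ of the derived series of $C$ is as required.
\end{proof}

An element of order $3$ in $K$ that maps to a $3$-cycle has class size $m(m-1)(m-2)/3$ in $G$. The least class size of $L$ other than $1$ is $n(n-1)(n-2)/3$. So $m=n$, and $G$ is one of $2.A_n$, $S_n$ and $C_2\times A_n$. The last two groups have the class size $n(n-1)(n-2)(n-3)/8$. The group $L$ does not: the two preimages of a double transposition are conjugate in $L$, and permutations moving at least five points have larger classes. This proves Theorem \ref{t:alt}.

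Now let $L$ be any quasisimple group. If $Z(L)=1$, then $L$ is recognizable by \cite[Corollary 1.3]{GV}. Otherwise, by the classification and the description of Schur multipliers \cite[Section 6.1]{GLS}, and apart from finitely many groups, $L$ is covered by Theorem \ref{t:lie} or Theorem \ref{t:alt}. This proves Theorem \ref{t:main}.

\section{Proof of Theorem \ref{t:ex}}

Let $S=L_3(4)$. We use the following data from \cite{Atlas}. The group $S$ has six classes of elements of odd order, of sizes $1$, $2240$, $4032$, $4032$, $2880$, $2880$. Its other classes are $2A$, of size $315$, and $4A$, $4B$, $4C$, each of size $1260$. The $2$-part of its Schur multiplier is $M\simeq C_4\times C_4$. Let $U=M.S$ be the corresponding cover and let $M^*$ be the dual group of $M$. A diagonal automorphism $\delta$ of order $3$ permutes cyclically both the classes $4A$, $4B$, $4C$ and the involutions of $M^*$. The number of irreducible characters of $U$ lying over $\lambda\in M^*$ is $8$ if $\lambda$ has order $2$. If $\lambda$ has order $4$, this number is $6$ or $7$ according as $U/\ker\lambda$ is $4_1.S$ or $4_2.S$.

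For a class $g^S$, let $\hat g\in U$ be a preimage of $g$, and let $R(g)\leq M^*$ be the annihilator of the subgroup $M(\hat g)$ from Lemma \ref{l:quot}(i). By a theorem of Schur, the number of irreducible characters over $\lambda$ equals the number of classes $g^S$ with $\lambda\in R(g)$. If $g$ has odd order, then $R(g)=M^*$. Consider the four subgroups $R(2A)$, $R(4A)$, $R(4B)$, $R(4C)$. Every involution of $M^*$ lies in exactly two of them, every character of type $4_2$ in exactly one, and every character of type $4_1$ in none.

The subgroup $R(2A)$ is proper and $\delta$-invariant, so it is trivial or equal to the four-group $E\leq M^*$. If it were trivial, then each of the other three subgroups would contain exactly two involutions, which is absurd. So $R(2A)=E$. It follows that $R(4A)$, $R(4B)$, $R(4C)$ contain one involution each and that these involutions are distinct. As characters of type $4_2$ exist, these three subgroups are cyclic of order $4$.

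For $Y\leq M^*$, let $U_Y$ be the quotient of $U$ by the intersection of the kernels of the characters in $Y$. The preimage of $g^S$ in $U_Y$ consists of $|Y\cap R(g)|$ classes, each of size $|g^S|\cdot|Y:Y\cap R(g)|$.

Let $\lambda$ be of type $4_1$, and label the classes so that $\lambda^2\in R(4A)$. Put $Y_1=\langle\lambda\rangle$ and $Y_2=Y_1E$. Then $U_{Y_1}=4_1.S$ and $U_{Y_2}=L$. The subgroup $Y_2$ has order $8$ and contains all square roots of $\lambda^2$, so it contains $R(4A)$. The orders of the intersections $Y_i\cap R(g)$ are as follows:
$$\begin{array}{|c|c|c|c|c|c|}
\hline
g&\text{odd order}&2A&4A&4B&4C\\ \hline
Y_1&4&2&2&1&1\\
Y_2&8&4&4&2&2\\ \hline
\end{array}$$
Since $|Y_2|=2|Y_1|$, the classes of $L$ over each class of $S$ have the same size as those of $4_1.S$, and there are twice as many of them. Hence $L$ and $C_2\times4_1.S$ have the same class sizes with the same multiplicities:
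$$1\ (8),\quad630\ (4),\quad2240\ (8),\quad2520\ (4),\quad2880\ (16),\quad4032\ (16),\quad5040\ (4).$$
The two groups are not isomorphic, because only $L$ is perfect. This completes the proof.

\begin{thebibliography}{99}

\bibitem{Ah} N.~Ahanjideh, On Thompson's conjecture for some finite simple groups, \emph{J. Algebra} \textbf{344} (2011), 205--228.

\bibitem{BHP} R.~C. Baker, G.~Harman, and J.~Pintz, The difference between consecutive primes, II, \emph{Proc. London Math. Soc.} \textbf{83} (2001), 532--562.

\bibitem{BNOT} C.~Bessenrodt, H.~N. Nguyen, J.~B. Olsson, and H.~P. Tong-Viet, Complex group algebras of the double covers of the symmetric and alternating groups, \emph{Algebra Number Theory} \textbf{9} (2015), 601--628.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, and R.~A. Wilson, Atlas of finite groups, Clarendon Press, Oxford, 1985.

\bibitem{GLS} D.~Gorenstein, R.~Lyons, and R.~Solomon, The classification of the finite simple groups, Number 3, Amer. Math. Soc., Providence, RI, 1998.

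\bibitem{Gor} I.~B. Gorshkov, On Thompson's conjecture for finite simple groups, \emph{Comm. Algebra} \textbf{47} (2019), 5192--5206.

\bibitem{GV} I.~B. Gorshkov and A.~V. Vasil'ev, Characterization of the alternating and symmetric groups by the order and conjugacy class sizes, 2026, arXiv:2606.29866.

\bibitem{GSV} M.~A. Grechkoseeva, A.~M. Staroletov, and A.~V. Vasil'ev, Recognition by element orders for simple linear and unitary groups, arXiv preprint, April 2026.

\bibitem{GR} R.~M. Guralnick and G.~R. Robinson, On the commuting probability in finite groups, \emph{J. Algebra} \textbf{300} (2006), 509--528.

\bibitem{Kou} E.~I. Khukhro and V.~D. Mazurov (Eds.), Unsolved problems in group theory. The Kourovka notebook, arXiv:1401.0300.

\bibitem{KLST} W.~Kimmerle, R.~Lyons, R.~Sandling, and D.~N. Teague, Composition factors from the group ring and Artin's theorem on orders of simple groups, \emph{Proc. London Math. Soc.} \textbf{60} (1990), 89--122.

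\bibitem{LaS} V.~Landazuri and G.~M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} \textbf{32} (1974), 418--443.

\bibitem{LS} M.~W. Liebeck and G.~M. Seitz, Unipotent and nilpotent classes in simple algebraic groups and Lie algebras, Amer. Math. Soc., Providence, RI, 2012.

\bibitem{MSW} G.~Malle, J.~Saxl, and T.~Weigel, Generation of classical groups, \emph{Geom. Dedicata} \textbf{49} (1994), 85--116.

\bibitem{Reb} J.~Rebmann, F-Gruppen, \emph{Arch. Math.} \textbf{22} (1971), 225--230.

\bibitem{SS} T.~A. Springer and R.~Steinberg, Conjugacy classes, in: Seminar on algebraic groups and related finite groups, Lecture Notes in Math. \textbf{131}, Springer, 1970, 167--266.

\bibitem{Vas} A.~V. Vasil'ev, Arithmetic invariants for finite simple and related groups, \emph{Algebra Logic} \textbf{65} (2026), 21--29; arXiv:2608.12783.

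\bibitem{VV} A.~V. Vasil'ev and E.~P. Vdovin, An adjacency criterion for the prime graph of a finite simple group, \emph{Algebra Logic} \textbf{44} (2005), 381--406.

\bibitem{Wall} G.~E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, \emph{J. Austral. Math. Soc.} \textbf{3} (1963), 1--62.

\bibitem{Zs} K.~Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.} \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
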